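\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\CC}{\mathbb{C}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\begin{frontmatter}
\title{{\bf A short proof of the fifth-order barrier for\\
explicit exponential Runge--Kutta methods}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\small
Explicit exponential Runge--Kutta methods with at most six stages cannot reach
order five on stiff semilinear problems. Luan and Ostermann proved this by a
long case analysis of the weights. We replace that analysis by a single
dimension count, which reduces the order conditions to three incompatible
equations for two functions. Repeating the count, we also exclude seven
stages, so that the known method with eight stages is minimal. Finally, a
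linear test problem shows that the order conditions we use are necessary for
convergence of order five.
\end{abstract}
\end{frontmatter}

%% SECTION 1 -----------------------------------------------------------
\section{Introduction}\label{sc1}

This paper deals with the number of stages that an explicit exponential
Runge--Kutta method needs in order to integrate stiff problems
\begin{equation}\label{eq:ivp}
u'(t)=F(t,u(t))=Au(t)+g(t,u(t)),\qquad u(0)=u_0,\qquad 0\le t\le T,
\end{equation}
with order five. Here $A$ generates an analytic semigroup and may be
unbounded, whereas $g$ is smooth. Semilinear parabolic equations are the
standard example; see \cite{HO10} for a survey.

Hochbruck and Ostermann \cite{HO05} derived stiff order conditions up to order
four and found a fourth-order method with five stages. Luan and Ostermann
\cite{LO14} constructed the fifth-order method $\mathtt{expRK5s8}$, which has
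eight stages, and proved that six stages are too few
\cite[Theorem~5.1]{LO14}. Their proof invokes Butcher's barrier
\cite{Butcher64} for five stages. For six, it runs through the possible sets
of vanishing weights and the possible linear relations among the remaining
ones. The case of seven stages is not decided there. We know of no other proof
of the theorem, which is still quoted in its original form in \cite{QZZ26}.

Our proof rests on the following observation. Apart from the quadrature
conditions, the order conditions are linear and homogeneous in the weight
vector $b(x)$. They therefore hold for every linear combination of its values,
and such a combination can be chosen to avoid the last two stages. It then
makes no difference which weights vanish or how they are related, and
Butcher's theorem is not needed.

Two ingredients are taken from \cite{LO14}, and are proved again here. One is
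the use of diagonal test matrices (Lemmas~5.1 and~5.2 there). The other is the
closing contradiction, a version of which occurs in Case~I, Subcase~4, of the
original proof. Dimension counts with spaces orthogonal to the stage defects
were used by Biswas et al.\ \cite{BKSS24,BKRSS25} to bound the weak stage
order of classical Runge--Kutta methods.

The outline is as follows. Section~\ref{sc2} fixes the methods and the order
conditions. Section~\ref{sc3} contains the complete proof of the six-stage
barrier, Theorem~\ref{th:six}, which is our main purpose. The last two
sections go beyond it. In section~\ref{sc4} we exclude seven stages and bound
the number of stages for every order (Theorem~\ref{th:general}). In
section~\ref{sc5} we show that the barriers persist if order is defined by the
error bound instead of the order conditions (Theorem~\ref{th:nec}).

%% SECTION 2 -----------------------------------------------------------
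\section{Exponential Runge--Kutta methods and stiff order conditions}
\label{sc2}

As in \cite{LO14}, an explicit $s$-stage method with step size $h$ and grid
points $t_n=nh$ is given by
\begin{subequations}\label{eq:method}
\begin{align}
U_{ni}&=u_n+c_ih\varphi_1(c_ihA)F(t_n,u_n)
   +h\sum_{j=2}^{i-1}a_{ij}(hA)D_{nj},\quad 2\le i\le s,\\
u_{n+1}&=u_n+h\varphi_1(hA)F(t_n,u_n)+h\sum_{i=2}^{s}b_i(hA)D_{ni},
\end{align}
\end{subequations}
where $D_{ni}=g(t_n+c_ih,U_{ni})-g(t_n,u_n)$. The entire functions $\varphi_k$
are determined by
\begin{equation}\label{eq:phi}
z^k\varphi_k(z)=\ee^z-\sum_{j=0}^{k-1}\frac{z^j}{j!}.
\end{equation}
The nodes $c_i$ are real and may vanish or coincide. The coefficients $a_{ij}$
and $b_i$ are entire functions, and we put $a_{ij}=0$ for $j\ge i$. The stage
defects are
\begin{equation}\label{eq:psi}
\psi_{k,i}(z)=\sum_{j=2}^{i-1}a_{ij}(z)\frac{c_j^{k-1}}{(k-1)!}
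   -c_i^k\varphi_k(c_iz),\qquad k\ge2 .
\end{equation}

There are sixteen stiff order conditions up to order five
\cite[Table~1]{LO14}. A method is of \emph{order five} in the sense of
\cite{LO14} if it satisfies conditions 1--7, and satisfies conditions 8--16 at
least in a weakened form. Table~\ref{tb1} lists those that we use. For
Nos.~9--11, the weakened form has $b_i(0)$ in place of $b_i(Z)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{The stiff order conditions used in this paper, numbered as in
\cite{LO14}. They are required for all square matrices $Z$, $J$ of equal size.
Section~\ref{sc3} needs only Nos.~1--6.}\label{tb1}
\vspace{2mm}
\begin{tabular}{|c|c|c|}
\hline
No. & Condition & Order\\
\hline
1, 2, 4 & $\sum_i b_i(Z)c_i^{k-1}=(k-1)!\,\varphi_k(Z),\quad k=2,3,4$ & $k$\\
3, 5, 9 & $\sum_i b_i(Z)J\psi_{k,i}(Z)=0,\quad k=2,3,4$ & $k+1$\\
6, 10 & $\sum_{i,j} b_i(Z)Ja_{ij}(Z)J\psi_{k,j}(Z)=0,\quad k=2,3$ & $k+2$\\
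11 & $\sum_{i,j,l} b_i(Z)Ja_{ij}(Z)Ja_{jl}(Z)J\psi_{2,l}(Z)=0$ & $5$\\
\hline
\end{tabular}
\end{table}

We index vectors by $2,\dots,s$ and write $b(z)$ for the row $(b_i(z))$,
$a(z)$ for the strictly lower triangular matrix $(a_{ij}(z))$, and $c^k$,
$\Psi_k(z)$ for the columns $(c_i^k)$, $(\psi_{k,i}(z))$. Take
$Z=\operatorname{diag}(x,y,z)$ and let $J$ be the shift matrix, with ones on
the superdiagonal and zeros elsewhere. The $(1,1)$ entries of Nos.~1, 2, 4,
the $(1,2)$ entries of Nos.~3, 5 and the $(1,3)$ entry of No.~6 give
\begin{subequations}\label{eq:oc}
\begin{align}
b(x)c^{k-1}&=(k-1)!\,\varphi_k(x), && k=2,3,4,\label{eq:oca}\\
b(x)\Psi_k(y)&=0, && k=2,3,\label{eq:ocb}\\
b(x)a(y)\Psi_2(z)&=0\label{eq:occ}
\end{align}
\end{subequations}
for all $x,y,z\in\CC$.

%% SECTION 3 -----------------------------------------------------------
\section{Nonexistence of methods of order 5 with six stages}\label{sc3}

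Call a row vector $w$ \emph{nondegenerate} if $wc^m\ne0$ for some $m\ge1$. We
need one lemma.

\begin{lemma}\label{lm:indep}
If $w$ is nondegenerate, then the functions
\begin{equation}\label{eq:f}
f_k(z)=\sum_i w_ic_i^k\varphi_k(c_iz),\qquad k=2,3,\dots,
\end{equation}
are linearly independent. In particular (take a single node, equal to $1$), so
are $\varphi_2,\varphi_3,\dots$
\end{lemma}

\begin{proof}
Let $E(z)=\sum_iw_i\ee^{c_iz}$. By \eqref{eq:phi}, each $z^kf_k(z)-E(z)$ is a
polynomial. A nontrivial relation $\sum_{k=2}^q\alpha_kf_k=0$, multiplied by
$z^q$, would thus make $E(z)\sum_{k=2}^q\alpha_kz^{q-k}$ a polynomial. Then
$E$ is rational and entire, hence a polynomial. Being bounded on the imaginary
axis, it is constant. So $wc^m=E^{(m)}(0)=0$ for all $m\ge1$, contrary to the
assumption.
\end{proof}

We can now prove the theorem of Luan and Ostermann.

\begin{theorem}\label{th:six}
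No method \eqref{eq:method} with $s\le6$ satisfies \eqref{eq:oc}.
Consequently, no explicit exponential Runge--Kutta method with at most six
stages has order five.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:oc} holds. Appending stages with zero weights, we may
assume $s=6$. Let $W$ be the linear span of the vectors $b(x)$, $x\in\CC$. The
linear map
\[
W\to\CC^3,\qquad w\mapsto(wc,\,wc^2,\,wc^3),
\]
is onto. Indeed, by \eqref{eq:oca} its range contains all values of
$(\varphi_2,2\varphi_3,6\varphi_4)$, and by Lemma~\ref{lm:indep} these lie in
no proper subspace. Its kernel thus has codimension three in $W$, whereas the
equations $w_5=w_6=0$ define a subspace of codimension at most two. Hence
there is a nondegenerate $w\in W$ with $w_5=w_6=0$.

Since $a(y)$ is strictly lower triangular, we have
\[
wa(y)=\bigl(v_2(y),\,v_3(y),\,0,\,0,\,0\bigr)
\]
with two functions $v_2$, $v_3$. By linearity, \eqref{eq:ocb} and
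\eqref{eq:occ} hold with $w$ in place of $b(x)$. Insert \eqref{eq:psi} and
\eqref{eq:f} into \eqref{eq:ocb}, and put $z=0$ in \eqref{eq:occ}. As
$\psi_{2,2}(0)=-c_2^2/2$, we obtain
\[
c_2v_2+c_3v_3=f_2,\qquad
c_2^2v_2+c_3^2v_3=2f_3,\qquad
c_2^2v_2=2\psi_{2,3}(0)\,v_3 .
\]
By the third equation, $c_2v_2$ is a constant multiple of $v_3$ (trivially so
if $c_2=0$). By the first two, $f_2$ and $f_3$ are then constant multiples of
$v_3$ as well. This contradicts Lemma~\ref{lm:indep}.
\end{proof}

%% SECTION 4 -----------------------------------------------------------
\section{Seven stages and methods of higher order}\label{sc4}

The step from $w$ to $wa(y)$ can be repeated. For $q\ge1$, let $L_q$ be the
space of row vectors $w$ such that
\begin{equation}\label{eq:L}
w\,a(z_1)\cdots a(z_r)\Psi_k(z_{r+1})=0
\qquad\text{for } r\ge0,\ k\ge2,\ r+k\le q
\end{equation}
and all $z_1,\dots,z_{r+1}\in\CC$. Thus $L_1$ contains every vector, and for
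$q\ge2$, $w\in L_q$ implies $wa(y)\in L_{q-1}$. Put $\nu_q=2+q(q-1)/2$.

\begin{lemma}\label{lm:level}
If $w\in L_q$ is nondegenerate, then $w_i\ne0$ for some $i\ge\nu_q$.
\end{lemma}

\begin{proof}
We use induction on $q$. For $q=1$ the claim only says that $w\ne0$. Let
$q\ge2$ and suppose that $w_i=0$ for all $i\ge\nu_q$. The vectors $wa(y)$,
$y\in\CC$, span a space $V\subset L_{q-1}$, and every $v\in V$ has $v_j=0$ for
$j\ge\nu_q-1$. The case $r=0$ of \eqref{eq:L} reads
\[
wa(y)c^{k-1}=(k-1)!\,f_k(y),\qquad 2\le k\le q .
\]
By Lemma~\ref{lm:indep}, the map $v\mapsto(vc,\dots,vc^{q-1})$ therefore sends
$V$ onto $\CC^{q-1}$. There are only $q-2$ integers $j$ with
$\nu_{q-1}\le j\le\nu_q-2$, so some nondegenerate $v\in V$ vanishes at these
indices too. Then $v_j=0$ for all $j\ge\nu_{q-1}$, which contradicts the
induction hypothesis.
\end{proof}

\begin{theorem}\label{th:general}
Let $p\ge2$. If $b(0)c=\frac12$ and $b(0)\in L_{p-1}$, then
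\begin{equation}\label{eq:bound}
s\ge2+\tfrac12(p-1)(p-2).
\end{equation}
In particular, every explicit exponential Runge--Kutta method of order five
has at least eight stages.
\end{theorem}

\begin{proof}
The bound is Lemma~\ref{lm:level} for $w=b(0)$. For a method of order five,
No.~1 gives $b(0)c=\frac12$. The six pairs $(r,k)$ in the definition of $L_4$
correspond to Nos.~3, 5, 9, 6, 10 and 11. In each of these conditions, take
$Z=\operatorname{diag}(0,z_1,\dots,z_{r+1})$ and the shift matrix $J$. Whether
or not the condition is weakened, its $(1,r+2)$ entry is \eqref{eq:L} with
$w=b(0)$. Hence $b(0)\in L_4$ and $s\ge8$.
\end{proof}

The method $\mathtt{expRK5s8}$ of \cite{LO14} thus has the least possible
number of stages.

If less is weakened, more stages are needed. Let $p\ge3$, and suppose that
$b(x)\in L_{p-1}$ for all $x$ and that the identity in \eqref{eq:oca} holds
for $2\le k\le p-1$. As in the proof of Theorem~\ref{th:six}, the span of the
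$b(x)$ contains a nondegenerate vector whose last $p-3$ components vanish. So
$s\ge\nu_{p-1}+p-3=p(p-1)/2$. For $p=4,5,6$ this gives the stage numbers $6$,
$10$, $15$ of the methods in \cite{Luan21,LA24}. For $p=6$, the insufficiency
of $11$ to $14$ stages is stated in \cite{LA24} with the details omitted.

%% SECTION 5 -----------------------------------------------------------
\section{A test problem: necessity of the order conditions}\label{sc5}

Following \cite{LO14}, we have so far expressed the order through the order
conditions. We finally check that nothing is lost by doing so. Consider the
problems \eqref{eq:ivp} in which $A$ generates an analytic semigroup on a
Banach space $X$, the solution is smooth, and $g$ is smooth with bounded
derivatives in a strip along the solution. After $t'=1$ is appended, which
does not change the numerical solution, these problems satisfy Assumptions~1
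and~2 of \cite{LO14}. Call the method \emph{convergent of order $p$} if for
each such problem there is a constant $C$ with
\begin{equation}\label{eq:conv}
\|u_n-u(t_n)\|\le Ch^p
\qquad\text{for all small $h$ and all $t_n\le T$.}
\end{equation}
For $k\ge2$, we write the residuals of the order conditions as
\begin{align*}
\delta_{k,1}&=b(z_1)c^{k-1}/(k-1)!-\varphi_k(z_1),\\
\delta_{k,m}&=b(z_m)a(z_{m-1})\cdots a(z_2)\Psi_k(z_1),\qquad m\ge2,
\end{align*}
where no factor $a$ occurs for $m=2$.

\begin{theorem}\label{th:nec}
Let the method \eqref{eq:method} be convergent of order $p\ge3$. Then
$\delta_{k,m}$ vanishes identically for $k+m-1<p$, and $b(0)\in L_{p-1}$.
Hence \eqref{eq:bound} holds. For $p=5$, the method satisfies \eqref{eq:oc}
and has at least eight stages.
\end{theorem}

\begin{proof}
Fix $k\ge2$, $m\ge1$ and real numbers $z_1<0$ and $z_2,\dots,z_m\le0$. For an
integer $N\ge1$ put $\lambda_j=Nz_j$ and
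\[
\gamma(t)=\frac{t^{k-1}}{(k-1)!},\qquad
\pi_1(t)=-\sum_{l=0}^{k-1}\lambda_1^{l-k}\frac{t^l}{l!},\qquad
\pi_2=\dots=\pi_m=0 .
\]
In the spirit of Prothero and Robinson \cite{PR74}, we consider on $[0,1]$ the
system
\begin{equation}\label{eq:test}
\eta_1'=\lambda_1\eta_1+\gamma(t),\qquad
\eta_j'=\lambda_j\eta_j+\eta_{j-1}-\pi_{j-1}(t),\quad 2\le j\le m,
\end{equation}
with $A=\operatorname{diag}(\lambda_j)$ and exact solution $\eta_j=\pi_j$.

Apply the method with $h=1/N$, and let $e_{n,j}$ be the error in component $j$
at $t_n$. Consider a step at whose start $e_{n,j}=0$ for all $j<m$. Variation
of constants gives
\[
\pi_1(t_n+\theta h)=\ee^{\theta z_1}\pi_1(t_n)
 +\sum_{l=1}^k(\theta h)^l\varphi_l(\theta z_1)\gamma^{(l-1)}(t_n).
\]
We compare this with \eqref{eq:method}, expanding $\gamma$ at $t_n$. If
$m\ge2$, the column of stage errors in the first component is
$\sum_{l=2}^kh^l\gamma^{(l-1)}(t_n)\Psi_l(z_1)$. For $j\ge2$, the $j$th
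component of $g(t_n,u_n)$ is zero, and that of $D_{ni}$ is the $i$th stage
error in component $j-1$. Thus, for $2\le j<m$, the stage errors in component
$j$ are those in component $j-1$ multiplied by $ha(z_j)$. It follows that
\begin{equation}\label{eq:rec}
e_{n+1,j}=\ee^{z_j}e_{n,j}
 +\sum_{l=2}^kh^{l+j-1}\gamma^{(l-1)}(t_n)\,\delta_{l,j},
\qquad 1\le j\le m .
\end{equation}

We now combine these systems into a single problem. Multiply the solution and
the source terms of the $N$th system by $N^{-2/3}$, and form the $\ell^2$
direct sum over all $N\ge1$. The resulting operator $A$ is diagonal and
nonpositive, so it generates an analytic semigroup. The coefficients of
$\pi_1$ and $\lambda_1\pi_1$ are bounded in $N$, and $(N^{-2/3})\in\ell^2$.
Therefore the solution is a polynomial in $t$ with coefficients in the domain
of $A$, and $g$ is a bounded linear map of $u$ plus an $X$-valued polynomial
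in $t$. So \eqref{eq:conv} applies. Taking $h=1/N$ and looking at the $N$th
block, we get
\begin{equation}\label{eq:small}
\max_{n\le N}|e_{n,m}|\le Ch^{p-2/3}=o(h^{p-1})\qquad\text{as }N\to\infty .
\end{equation}

First let $k+m-1<p$. For $n=0$, \eqref{eq:rec} gives
$e_{1,m}=h^{k+m-1}\delta_{k,m}$. By \eqref{eq:small}, $\delta_{k,m}$ vanishes
for all negative arguments, and by analyticity it vanishes everywhere. In
particular, $b(0)c=\frac12$.

Now let $k+m-1=p$, $m\ge2$ and $z_m=0$. By what was just shown, only the term
with $(l,j)=(k,m)$ remains in the sums \eqref{eq:rec}. By induction on $n$,
the first $m-1$ components stay exact and $e_{n,m}=nh^p\delta_{k,m}$. For
$n=N$, \eqref{eq:small} forces $\delta_{k,m}=0$, and this again extends to all
complex $z_1,\dots,z_{m-1}$. Together with the first case, this means
$b(0)\in L_{p-1}$. Theorem~\ref{th:general} now gives \eqref{eq:bound}.
Finally, \eqref{eq:oc} consists of the equations $\delta_{k,m}=0$ with
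$k+m-1<5$.
\end{proof}

\end{document}
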